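\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\Sep}{{\rm Sep}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\pol}[4]{\bigl(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\bigr)}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{A positive unbalanced relation under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, from a supercompact cardinal, that $\GCH$ is consistent with
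$\binom{\aleph_{\omega+1}}{\aleph_\omega}\rightarrow
\pol{\aleph_{\omega+1}}{\omega_1}{\aleph_\omega}{\aleph_\omega}$.
Consequently, Problems 10 and 14 of Erd\H{o}s, Hajnal and Rado are
independent of $\mathsf{ZFC}+\GCH$.
In our model $\omega_1$ can be replaced by every ordinal below
$\omega_1^{\omega_1}$.
We also show that large cardinals are necessary.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{unbalanced polarized relation}
$\binom{\lambda}{\kappa}\rightarrow\pol{\tau_0}{\tau_1}{\mu}{\mu}$
means that each coloring $c:\lambda\times\kappa\rightarrow2$ admits a
color $i<2$, a set $A\subseteq\lambda$ of order type $\tau_i$ and a set
$B\in[\kappa]^\mu$ with $c''(A\times B)=\{i\}$.
This paper is about the instance
\begin{equation*}
\begin{pmatrix}\mu^+\\ \mu\end{pmatrix}\rightarrow
\begin{pmatrix}\mu^+&\tau\\ \mu&\mu\end{pmatrix},
\end{equation*}
which we denote by $(*)_{\mu,\tau}$.
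Our main result is that $(*)_{\aleph_\omega,\omega_1}$ is consistent
with $\GCH$.

Working under $\GCH$, Erd\H{o}s, Hajnal and Rado \cite{EHR} decided
$(*)_{\mu,\tau}$ for singular $\mu$ and all cardinals $\tau$, with one
exception.
When $\cf(\mu)>\omega$ the relation holds for finite $\tau$ and fails
for $\tau=\omega$.
When $\cf(\mu)=\omega$ it holds for $\tau=\omega$ and fails for
$\tau=\omega_2$.
The missing case, $(*)_{\aleph_\omega,\omega_1}$, is their Problem 10.
Their Problem 14 concerns the weaker relation
$\binom{\aleph_{\omega+1}}{\aleph_{\omega+1}}\rightarrow
\pol{\aleph_{\omega+1}}{\omega_1}{\aleph_\omega}{\aleph_\omega}$.

Jones \cite{Jones} established $(*)_{\mu,\tau}$ for all countable
ordinals $\tau$, at every strong limit $\mu$ of countable cofinality,
and asked again about $\omega_1$.
Garti, Magidor and Shelah \cite{GMS} conjectured that
$(*)_{\mu,\omega_1}$ is consistent with $2^\mu=\mu^+$.
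Garti \cite{Garti} then used Prikry-type forcing to make the
\emph{negative} relation consistent with $2^\mu=\mu^+$, also at
$\mu=\aleph_\omega$. He left two questions open.
The first is whether the positive relation can hold under $\GCH$ at any
singular cardinal of countable cofinality.
The second is whether one can obtain, without large cardinals, a model
of $\GCH$ in which it fails at all of them.
Garti and Villaveces \cite{GV} contrasted the known negative results
with the balanced relation
$\binom{\mu^+}{\mu}\rightarrow\binom{\tau}{\mu}_2$, which they obtained
for all $\tau<\mu^+$ together with $2^\mu=\mu^+$.

We answer both questions positively.
Starting from a supercompact cardinal, Theorem \ref{thmmain} gives a
model of $\GCH$ in which $(*)_{\aleph_\omega,\tau}$ holds for every
$\tau<\omega_1^{\omega_1}$ (ordinal exponentiation).
The same construction applies to a limit of measurable cardinals.
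In the other direction, Theorem \ref{thmneg} shows that $2^\mu=\mu^+$
and approachability refute $(*)_{\mu,\omega_1}$.
So the relation fails everywhere in $L$, and having it together with
$\GCH$ implies $\mathsf{AD}^{L(\mathbb{R})}$.
Both theorems cover Problem 14 as well as Problem 10.

The idea of the positive result is as follows.
If the first color has no large product, then the second color provides
$\mu^+$ subsets of $\mu$ whose finite intersections have size $\mu$.
A consequence of Chang's conjecture selects $\aleph_1$ of these sets
which have only countably many traces on the cardinals of a fixed
cofinal $\omega$-sequence in $\mu$.
What remains is a problem about a filter on a countable set, and
Martin's axiom solves it.
Of course, Martin's axiom destroys the continuum hypothesis.
But the statement which we extract from it survives a small
$\sigma$-closed collapse, and this restores $\GCH$.

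Several of the tools are known.
Claims \ref{clmsc} and \ref{clmsmall} adapt the proofs of Chang's
conjecture at $\aleph_\omega$ given by Levinski, Magidor and Shelah
\cite{LMS}, Hayut \cite{Hayut}, and Eskew and Hayut \cite{EH}.
Our use of Martin's axiom comes from the theory of $\gamma$-sets of
Gerlits and Nagy \cite{GN} and Galvin and Miller \cite{GM}.
The negative result combines the coloring of \cite{EHR}, as analyzed in
\cite{GMS}, with Shelah's treatment of approachable ordinals in
\cite{Shelah}.
We include proofs of all these ingredients.

Two sections follow.
Section \ref{secsep} deals with the space ${}^\omega\mu$ and does not
mention colorings.
The partition theorems are proved in Section \ref{secunb}.

Throughout, $\mu$ is a singular cardinal of countable cofinality and
$\langle\mu_n:n<\omega\rangle$ is an increasing sequence of infinite
cardinals with limit $\mu$.
If $\mu$ is a strong limit cardinal then $\mathcal{H}(\mu)$, the
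collection of sets of hereditary size less than $\mu$, has size $\mu$.
A forcing notion of size less than $\mu$ preserves $\mu$ and $\mu^+$,
and keeps $\mu$ a strong limit if it was one.
The topology of ${}^\omega\mu$ is generated by the sets
$[t]=\{f\in{}^\omega\mu:t\subseteq f\}$ for $t\in{}^{<\omega}\mu$.
Expressions of the form $\omega_1^\xi$ always denote ordinal
exponentiation.

The inequality $\mathfrak{p}>\aleph_1$ means that if a family of at most
$\aleph_1$ subsets of a countable set has all its finite intersections
infinite, then some infinite set is almost contained in every member of
the family. It follows from $\mathsf{MA}+2^{\aleph_0}>\aleph_1$.
Chang's conjecture $(\mu^+,\mu)\twoheadrightarrow(\aleph_1,\aleph_0)$
says that every structure on $\mu^+$ in a countable language has an
elementary substructure of size $\aleph_1$ whose intersection with $\mu$
is countable.
The standard facts about forcing and large cardinals which we use can be
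found in \cite{Jech}.

\section{Separable sets and open covers}
\label{secsep}

We introduce two properties of $\mu^+$-sequences in ${}^\omega\mu$.
The first is obtained from a large cardinal.
The second, which is the one needed for colorings, is derived from the
first with the aid of $\mathfrak{p}>\aleph_1$.

Let $\bar f=\langle f_\alpha:\alpha<\mu^+\rangle$ be a sequence of
functions with domain $\omega$, possibly with repetitions.
For $A\subseteq\mu^+$ put
$$
\ran(\bar f,A)=\{f_\alpha(n):\alpha\in A,\ n<\omega\}.
$$

\begin{definition}[Separability]
\label{defsep}
Let $\lambda<\mu$ be an infinite cardinal.
The principle $\Sep(\mu,\lambda)$ says that for every sequence
$\bar f=\langle f_\alpha:\alpha<\mu^+\rangle$ in ${}^\omega\mu$ there is
$A\in[\mu^+]^{\lambda^+}$ such that $|\ran(\bar f,A)|\leq\lambda$.
We write $\Sep(\mu)$ for $\Sep(\mu,\aleph_0)$.
\end{definition}

The functions may equally well take their values in any other set of
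size $\mu$.
In the language of \cite{KMS}, $\Sep(\mu)$ says that no family of
$\mu^+$ countable subsets of $\mu$ is $(\aleph_1,\aleph_1)$-sparse.
It follows from $(\mu^+,\mu)\twoheadrightarrow(\aleph_1,\aleph_0)$,
applied to the functions $\alpha\mapsto f_\alpha(n)$.

\begin{claim}
\label{clmsc}
Suppose that $\mu$ is a strong limit cardinal and $\kappa<\mu$ is
$\mu^+$-supercompact.
Then $\Sep(\mu,\lambda)$ holds for some uncountable cardinal
$\lambda<\kappa$.
\end{claim}

\pf
Let $\Lambda$ be the set of uncountable cardinals below $\kappa$, and
assume that every $\lambda\in\Lambda$ has a counterexample
$\bar f^\lambda$.
We merge these counterexamples into one sequence $\bar g$.
For $\alpha<\mu^+$ and $n<\omega$, let $g_\alpha(n)$ be the partial
function on $\Lambda\times\omega$ which sends $(\lambda,m)$ to
$f^\lambda_\alpha(m)$ if this value is less than $\mu_n$, and is
undefined otherwise.
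Thus $g_\alpha(n)\in\mathcal{H}(\mu)$.

Let $j:V\rightarrow M$ be elementary with critical point $\kappa$, such
that $j(\kappa)>\mu^+$ and ${}^{\mu^+}M\subseteq M$.
Since $j(\bar g)_{j(\alpha)}(n)=j(g_\alpha(n))$, we have
$\ran(j(\bar g),j''\mu^+)\subseteq j''\mathcal{H}(\mu)$.
In $M$ the set $j''\mu^+$ has size $\mu^+$, the set
$j''\mathcal{H}(\mu)$ has size $\mu$, and $\mu\in j(\Lambda)$.
By elementarity there are $\lambda\in\Lambda$ and
$A\in[\mu^+]^{\lambda^+}$ for which $S=\ran(\bar g,A)$ has size at most
$\lambda$.

If $\alpha\in A$ and $m<\omega$ then $f^\lambda_\alpha(m)=s(\lambda,m)$
for some $s\in S$.
Hence $|\ran(\bar f^\lambda,A)|\leq\lambda$, contrary to the choice of
$\bar f^\lambda$.
\qedref{clmsc}

The same kind of coding takes care of small forcing notions.

\begin{claim}
\label{clmsmall}
Suppose that $\mu$ is a strong limit cardinal and $\Sep(\mu,\lambda)$
holds.
Let $G$ be generic for a forcing notion $\mathbb{P}$ of size less than
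$\mu$, and assume that $\omega_1^{V[G]}=(\lambda^+)^V$.
Then $\Sep(\mu)$ holds in $V[G]$.
\end{claim}

\pf
We may take $\mathbb{P}\in\mathcal{H}(\mu)$.
Given $\bar f\in V[G]$, fix in $V$ a sequence of names
$\langle\dot f_\alpha:\alpha<\mu^+\rangle$ for its members.
In $V$, define
$$
g_\alpha(n)=\{(p,m,\xi)\in\mathbb{P}\times\omega\times\mu_n:
p\Vdash\dot f_\alpha(m)=\xi\}\in\mathcal{H}(\mu).
$$
Choose $A\in[\mu^+]^{\lambda^+}$ so that $S=\ran(\bar g,A)$ has size at
most $\lambda$.
In $V[G]$ the set $A$ has size $\aleph_1$ and $S$ is countable.

Each $s\in S$ equals $g_\beta(n)$ for some $\beta$ and $n$.
So for each $m<\omega$ at most one ordinal $\xi$, namely $f_\beta(m)$,
satisfies $(p,m,\xi)\in s$ for some $p\in G$.
Every element of $\ran(\bar f,A)$ is obtained in this way from a pair
$(s,m)\in S\times\omega$. Therefore $\ran(\bar f,A)$ is countable.
\qedref{clmsmall}

We turn to the second property.

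\begin{definition}[The selection principle]
\label{defgamma}
Let $\bar f$ be a $\mu^+$-sequence in ${}^\omega\mu$.
A family $\mathcal{U}$ of open sets \emph{captures} a set
$A\subseteq\mu^+$ iff a single member of $\mathcal{U}$ contains
$\{f_\alpha:\alpha\in A\}$.

The principle $\Gamma(\mu,\tau)$ says the following, for every such
$\bar f$.
If $\langle\mathcal{U}_k:k<\omega\rangle$ is a sequence of families of
open sets and each $\mathcal{U}_k$ captures every finite subset of
$\mu^+$, then some $A\subseteq\mu^+$ of order type $\tau$ is captured by
$\mathcal{U}_k$ for infinitely many $k$.
\end{definition}

To control order types we need an auxiliary notion.

\begin{definition}[Rich sets]
\label{defrich}
Fix $\bar f$, and let $A\subseteq\mu^+$.
A sequence $\langle O_k:k<\omega\rangle$ of open sets is a
\emph{$\gamma$-cover} of $A$ iff for every $\alpha\in A$ we have
$f_\alpha\in O_k$ for all but finitely many $k$.
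Given such a sequence and $K\subseteq\omega$, let
$$
A[K]=\{\alpha\in A: f_\alpha\in O_k\text{ for every }k\in K\}.
$$
We call $A$ \emph{$\tau$-rich} iff:
\begin{enumerate}
\item[$(\aleph)$] $|A|\leq\aleph_1$ and $\ran(\bar f,A)$ is countable.
\item[$(\beth)$] For every $\gamma$-cover of $A$ there is an infinite
$K\subseteq\omega$ such that $\otp(A[K])\geq\tau$.
\end{enumerate}
\end{definition}

A subsequence of a $\gamma$-cover is again a $\gamma$-cover.
So the set $K$ in $(\beth)$ can be found inside any prescribed infinite
subset of $\omega$.
Note also that $K\subseteq K'$ implies $A[K]\supseteq A[K']$.

\begin{lemma}
\label{lemrich}
Assume $\Sep(\mu)$ and $\mathfrak{p}>\aleph_1$, and let $\bar f$ be a
$\mu^+$-sequence in ${}^\omega\mu$.
For every $\xi<\omega_1$, each $H\in[\mu^+]^{\mu^+}$ has an
$\omega_1^\xi$-rich subset.
\end{lemma}

\pf
We use induction on $\xi$, for all sets $H$ at once.
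If $\xi=0$ then any singleton will do.

Assume the statement for $\xi$.
Rich sets are bounded in $\mu^+$, so we can choose $\omega_1^\xi$-rich
sets $A_i\subseteq H$ for $i<\mu^+$, each lying above all the previous
ones.
Let $g_i\in{}^\omega\mu$ enumerate $\ran(\bar f,A_i)$.
By $\Sep(\mu)$ there is $I\subseteq\mu^+$ of order type $\omega_1$ such
that $\ran(\bar g,I)$ is countable.
Then $A=\bigcup_{i\in I}A_i$ satisfies $(\aleph)$.

To check $(\beth)$, fix a $\gamma$-cover of $A$.
By recursion on $i\in I$ choose an infinite $K_i\subseteq\omega$, almost
contained in all the sets chosen earlier, such that
$\otp(A_i[K_i])\geq\omega_1^\xi$.
This can be done because $i$ has countably many predecessors in $I$ and
$A_i$ is rich.
As $\mathfrak{p}>\aleph_1$, some infinite $K$ is almost contained in
every $K_i$.
There is $m<\omega$ such that $K-m\subseteq K_i$ for uncountably many
$i\in I$, and for these $i$ we have $A_i[K_i]\subseteq A[K-m]$.
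Hence $\otp(A[K-m])\geq\omega_1^\xi\cdot\omega_1=\omega_1^{\xi+1}$.

Now let $\xi$ be the limit of an increasing sequence
$\langle\xi_n:n<\omega\rangle$.
For $t\in{}^{<\omega}\mu$ put $H_t=\{\alpha\in H:t\subseteq f_\alpha\}$.
The union of those sets $H_t$ which have size at most $\mu$ has size at
most $\mu$, and we pick $\beta\in H$ outside this union.
Thus $|H_{f_\beta\upharpoonright n}|=\mu^+$ for every $n$.
Choose an $\omega_1^{\xi_n}$-rich set
$A_n\subseteq H_{f_\beta\upharpoonright n}$ for every $n$, and let
$A=\{\beta\}\cup\bigcup_{n<\omega}A_n$.
Clearly $(\aleph)$ holds.

Let $\langle O_k:k<\omega\rangle$ be a $\gamma$-cover of $A$.
We define infinite sets $K_0\supseteq K_1\supseteq\cdots$, beginning
with $K_0=\{k:f_\beta\in O_k\}$.
Given $K_\ell$, let $k_\ell=\min K_\ell$.
The set $O_{k_0}\cap\dots\cap O_{k_\ell}$ is a neighborhood of
$f_\beta$, so it includes $[f_\beta\upharpoonright n_\ell]$ for some
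$n_\ell\geq\ell$.
Choose an infinite $K_{\ell+1}\subseteq K_\ell-\{k_\ell\}$ such that
$$
\otp(A_{n_\ell}[K_{\ell+1}])\geq\omega_1^{\xi_{n_\ell}}.
$$
Finally let $K=\{k_\ell:\ell<\omega\}$.
For every $\ell$ we have
$K\subseteq\{k_0,\dots,k_\ell\}\cup K_{\ell+1}$, and
$f_\alpha\in O_{k_0}\cap\dots\cap O_{k_\ell}$ whenever
$\alpha\in A_{n_\ell}$.
It follows that $A_{n_\ell}[K_{\ell+1}]\subseteq A[K]$ for every $\ell$,
so $\otp(A[K])\geq\omega_1^\xi$.
\qedref{lemrich}

The next theorem is the goal of this section.
It is important that its conclusion persists in extensions where
$\mathfrak{p}>\aleph_1$ is no longer true.

\begin{theorem}
\label{thmgamma}
Assume $\Sep(\mu)$ and $\mathfrak{p}>\aleph_1$.
Let $G$ be generic for a $\sigma$-closed forcing notion of size less
than $\mu$, possibly the trivial one.
Then $\Gamma(\mu,\tau)$ holds in $V[G]$ for every
$\tau<\omega_1^{\omega_1}$.
\end{theorem}

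\pf
The forcing adds no $\omega$-sequences of elements of $V$.
In particular, $\omega_1$ and ${}^\omega\mu$ are the same in both
models.
Let $\bar f$ and $\langle\mathcal{U}_k:k<\omega\rangle$ in $V[G]$ be as
in Definition \ref{defgamma}.
We first bring the problem down to $V$.

Fix a name for $\bar f$.
For each $\alpha<\mu^+$, some condition in $G$ decides the whole
function $f_\alpha$.
The forcing is small, so one condition $p\in G$ does this for $\mu^+$
ordinals.
Let $H$ be the set of all $\alpha$ for which $p$ decides $f_\alpha$.
Then $H$ and $\bar f\upharpoonright H$ belong to $V$.
Apply Lemma \ref{lemrich} in $V$ to $H$ and to any $\mu^+$-sequence
extending $\bar f\upharpoonright H$.
We obtain a set $A^*\subseteq H$ which is $\tau$-rich in $V$.
Let $S=\ran(\bar f,A^*)$.

For a finite $u\subseteq{}^{<\omega}S$ write $[u]=\bigcup_{t\in u}[t]$.
Let $W$ be the set of pairs $(k,u)$ such that $k<\omega$, $u$ is a
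finite subset of ${}^{<\omega}S$, and $[u]$ is included in a member of
$\mathcal{U}_k$.
This is a countable subset of $V$, hence $W\in V$.
For a finite $a\subseteq A^*$ and $m<\omega$ define
$$
D_{a,m}=\{(k,u)\in W: k\geq m\text{ and }
f_\alpha\in[u]\text{ for all }\alpha\in a\}.
$$
Every $k\geq m$ is the first coordinate of a pair in $D_{a,m}$.
Indeed, some open $O\in\mathcal{U}_k$ contains
$\{f_\alpha:\alpha\in a\}$, and then
$u=\{f_\alpha\upharpoonright n:\alpha\in a\}$ satisfies $[u]\subseteq O$
for a sufficiently large $n$.
So these sets are infinite.
They form a family in $V$ of size at most $\aleph_1$ which is closed
under finite intersections.

Now work in $V$.
By $\mathfrak{p}>\aleph_1$ there is an infinite $D\subseteq W$ which is
almost contained in every $D_{a,m}$.
Each $k$ is the first coordinate of only finitely many pairs in $D$.
So we can choose $(k_\ell,u_\ell)\in D$ for $\ell<\omega$ with
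$k_0<k_1<\cdots$.
Since $D$ is almost contained in $D_{\{\alpha\},0}$ for every
$\alpha\in A^*$, the sequence $\langle[u_\ell]:\ell<\omega\rangle$ is a
$\gamma$-cover of $A^*$.
Richness gives an infinite $K\subseteq\omega$ and a set $A\subseteq A^*$
of order type $\tau$ such that $f_\alpha\in[u_\ell]$ whenever
$\alpha\in A$ and $\ell\in K$.

Back in $V[G]$, the definition of $W$ shows that
$\mathcal{U}_{k_\ell}$ captures $A$ for every $\ell\in K$.
\qedref{thmgamma}

\section{Unbalanced relations}
\label{secunb}

We now apply the selection principle to colorings.
The first step is a dichotomy of Jones \cite[Lemma 1]{Jones}.

\begin{lemma}
\label{lemjones}
Let $c:\mu^+\times\mu\rightarrow2$ and put
$X_\alpha=\{\beta<\mu:c(\alpha,\beta)=1\}$.
Then at least one of the following holds:
\begin{enumerate}
\item[$(a)$] There are $A\in[\mu^+]^{\mu^+}$ and $B\in[\mu]^\mu$ with
$c''(A\times B)=\{0\}$.
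\item[$(b)$] There is $H\in[\mu^+]^{\mu^+}$ such that
$|\bigcap_{\alpha\in a}X_\alpha|=\mu$ for every finite $a\subseteq H$.
\end{enumerate}
Here the empty intersection is taken to be $\mu$.
\end{lemma}

\pf
Assume that $(a)$ fails, and let $B\in[\mu]^\mu$.
Partition $B$ into $\mu$ pieces of size $\mu$.
If $|X_\alpha\cap B|<\mu$ then $X_\alpha$ misses one of the pieces.
By the failure of $(a)$, each piece is missed by $X_\alpha$ for at most
$\mu$ ordinals $\alpha$.
Hence $|X_\alpha\cap B|=\mu$ for every sufficiently large
$\alpha<\mu^+$.

We choose the elements of $H$ by recursion, in increasing order.
At each stage the sets already chosen have at most $\mu$ finite
intersections, each of size $\mu$.
For every sufficiently large $\alpha$, the set $X_\alpha$ meets each of
these intersections in $\mu$ points, and we add one such $\alpha$ to
$H$.
\qedref{lemjones}

The following positive relation needs no assumption about $2^\mu$.

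\begin{theorem}
\label{thmpos}
Let $\mu>\cf(\mu)=\omega$ be a strong limit cardinal.
Assume $\mathfrak{p}>\aleph_1$ and $\Sep(\mu)$.
Then $\binom{\mu^+}{\mu}\rightarrow\pol{\mu^+}{\tau}{\mu}{\mu}$ for
every $\tau<\omega_1^{\omega_1}$.
Moreover, this remains true after any $\sigma$-closed forcing of size
less than $\mu$.
\end{theorem}

\pf
Work in $V$ or in such an extension.
In either case $\mu$ is a strong limit cardinal, and $\Gamma(\mu,\tau)$
holds by Theorem \ref{thmgamma}.
Let $c:\mu^+\times\mu\rightarrow2$ be given.
We may assume that $(b)$ of Lemma \ref{lemjones} holds.
After enumerating $H$ in increasing order, we may also assume that
$H=\mu^+$.

Fix a bijection $\pi$ from $\mu$ onto the collection of bounded subsets
of $\mu$, and define $f_\alpha\in{}^\omega\mu$ by
$\pi(f_\alpha(n))=X_\alpha\cap\mu_n$.
For a bounded $s\subseteq\mu$ let
$$
O_s=\{f\in{}^\omega\mu: s\subseteq\pi(f(n))\text{ for some }n<\omega\}.
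$$
This set is open, and $f_\alpha\in O_s$ iff $s\subseteq X_\alpha$.
Let $\mathcal{U}_k$ consist of the sets $O_s$ for which $s$ is a bounded
subset of $\mu$ and $|s|\geq\mu_k$.

Since $\cf(\mu)=\omega$, every subset of $\mu$ of size $\mu$ has a
bounded subset of size at least $\mu_k$.
Applying this to $\bigcap_{\alpha\in a}X_\alpha$, we see that each
$\mathcal{U}_k$ captures every finite $a\subseteq\mu^+$.
By $\Gamma(\mu,\tau)$ there is $A\subseteq\mu^+$ of order type $\tau$
which is captured by $\mathcal{U}_k$ for infinitely many $k$.
This means that $B=\bigcap_{\alpha\in A}X_\alpha$ has size at least
$\mu_k$ for infinitely many $k$.
So $|B|=\mu$, and $c$ takes only the value $1$ on $A\times B$.
\qedref{thmpos}

In particular, if $\aleph_\omega$ is a strong limit cardinal then
$\mathsf{MA}_{\aleph_1}$ and
$(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$
together imply $(*)_{\aleph_\omega,\omega_1}$.
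We are ready for the main theorem.

\begin{theorem}
\label{thmmain}
Assume $\GCH$.
Suppose that $\mu>\cf(\mu)=\omega$ and that $\kappa<\mu$ is
$\mu^+$-supercompact.
Then there is an extension by a forcing notion of size less than $\mu$
in which:
\begin{enumerate}
\item[$(\aleph)$] $\GCH$ holds.
\item[$(\beth)$] All cardinals above $\kappa$ are preserved and
$(\kappa^+)^V=\aleph_2$.
\item[$(\gimel)$]
$\binom{\mu^+}{\mu}\rightarrow\pol{\mu^+}{\tau}{\mu}{\mu}$ for every
$\tau<\omega_1^{\omega_1}$.
\end{enumerate}
If $\mu=\kappa^{+\omega}$ then $\mu$ becomes $\aleph_\omega$.
If $\mu$ is a limit of measurable cardinals then it remains one.
\end{theorem}

\pf
By Claim \ref{clmsc}, fix an uncountable $\lambda<\kappa$ for which
$\Sep(\mu,\lambda)$ holds. We force in three steps.

Let $V_0$ be an extension of $V$ by $\Col(\omega,\lambda)$.
It satisfies $\GCH$, and its $\omega_1$ is $(\lambda^+)^V$.

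Let $V_1$ be an extension of $V_0$ by the usual ccc forcing of size
$\aleph_2$ for $\mathsf{MA}+2^{\aleph_0}=\aleph_2$.
Then $V_1$ is an extension of $V$ by a forcing notion of size less than
$\kappa$, and $\omega_1^{V_1}=(\lambda^+)^V$.
By Claim \ref{clmsmall}, $\Sep(\mu)$ holds in $V_1$.
In this model we also know that $\mathfrak{p}>\aleph_1$, that $\kappa$
is inaccessible, and that $2^\nu=\nu^+$ for every cardinal
$\nu\geq\kappa$.

Finally, let $V_2$ be an extension of $V_1$ by $\Col(\omega_1,\kappa)$.
This forcing is $\sigma$-closed and has size $\kappa$, so $(\gimel)$
holds in $V_2$ by Theorem \ref{thmpos} applied in $V_1$.
It collapses $\kappa$ to $\aleph_1$ and preserves all larger cardinals,
which gives $(\beth)$.
It adds no reals, so $2^{\aleph_0}=\aleph_1$ in $V_2$.
For every cardinal $\nu\geq\kappa$ of $V_1$ there are only
$(2^\kappa)^\nu=\nu^+$ nice names for subsets of $\nu$.
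Hence $(\aleph)$ holds as well.

The statement about $\aleph_\omega$ follows from $(\beth)$, and the one
about measurable cardinals follows from the L\'evy--Solovay theorem.
\qedref{thmmain}

The large cardinal was used only to obtain $\Sep(\mu,\lambda)$.
Over any model of $\GCH$ one can force
$\mathsf{MA}+2^{\aleph_0}=\aleph_2$ as above and then force with
$\Col(\omega_1,\omega_2)$.
By the same proof, the resulting model satisfies $\GCH$, and $(\gimel)$
holds there at every $\mu$ which satisfied $\Sep(\mu)$ in the ground
model.

Our next task is to show that large cardinals cannot be avoided.
Call $\bar x=\langle x_{\alpha n}:\alpha<\mu^+,n<\omega\rangle$ an
\emph{array} iff $x_{\alpha n}\subseteq x_{\alpha,n+1}$,
$|x_{\alpha n}|\leq\mu_n$ and $\bigcup_{n<\omega}x_{\alpha n}=\alpha$ for
all $\alpha$ and $n$.
A \emph{path} of $\bar x$ is a sequence
$\langle\alpha_\ell:\ell<\omega\rangle$ such that, for a single $n$, we
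have $\alpha_\ell\in x_{\alpha_{\ell+1}n}$ for every $\ell$.
The next lemma is the argument of \cite{EHR}, in the form isolated in
\cite{GMS}.

\begin{lemma}
\label{lempath}
Assume that $2^\mu=\mu^+$.
Let $\bar x$ be an array, let $E\in[\mu^+]^{\mu^+}$, and suppose that
every subset of $E$ of order type $\tau$ contains a path of $\bar x$.
Then $\binom{\mu^+}{\mu^+}\nrightarrow\pol{\mu^+}{\tau}{\mu}{\mu}$.
\end{lemma}

\pf
Let $\langle B_\xi:\xi<\mu^+\rangle$ list $[\mu^+]^\mu$.
By recursion on $\alpha<\mu^+$ we choose sets
$X_{\alpha n}\subseteq\mu^+$ of size at most $\mu_n$, for $n<\omega$,
such that:
\begin{enumerate}
\item[$(a)$] $X_{\alpha n}\cap B_\xi\neq\varnothing$ whenever
$\xi\in x_{\alpha n}$.
\item[$(b)$] $X_{\alpha n}\cap X_{\xi m}=\varnothing$ whenever
$\xi\in x_{\alpha n}$ and $m\leq n$.
\end{enumerate}
Requirement $(b)$ excludes at most $\mu_n$ points, so we can pick a
permitted point from $B_\xi$ for each $\xi\in x_{\alpha n}$.
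Let $X_\alpha=\bigcup_nX_{\alpha n}$, and define
$c:E\times\mu^+\rightarrow2$ by $c(\alpha,\beta)=1$ iff
$\beta\in X_\alpha$.
As $\otp(E)=\mu^+$, it suffices to examine this coloring.

By $(a)$, the set $X_\alpha$ meets $B_\xi$ whenever $\xi<\alpha$.
So there is no product of size $\mu^+\times\mu$ in the color $0$.

For the color $1$, let $\langle\alpha_\ell:\ell<\omega\rangle$ be a
path, as witnessed by $n$.
Suppose that $\beta\in\bigcap_\ell X_{\alpha_\ell}$, and choose $m_\ell$
with $\beta\in X_{\alpha_\ell m_\ell}$ for every $\ell$.
If $m_{\ell+1}\geq n$ then
$\alpha_\ell\in x_{\alpha_{\ell+1}m_{\ell+1}}$, and $(b)$ yields
$m_\ell>m_{\ell+1}$.
This cannot happen for every $\ell$, so some $m_\ell$ is less than $n$.
Thus
$$
\bigcap_{\ell<\omega}X_{\alpha_\ell}\subseteq
\bigcup\{X_{\alpha_\ell m}:\ell<\omega,\ m<n\},
$$
and the right side has size at most $\mu_n$.
Every $A\subseteq E$ of order type $\tau$ contains a path, and therefore
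$|\bigcap_{\alpha\in A}X_\alpha|<\mu$.
\qedref{lempath}

We say that \emph{approachability holds at $\mu^+$ in cofinality
$\omega_1$} iff there are a sequence
$\langle a_\zeta:\zeta<\mu^+\rangle$ of countable subsets of $\mu^+$ and
a club $E\subseteq\mu^+$ with the following property.
Every $\delta\in E$ of cofinality $\omega_1$ has a cofinal subset of
order type $\omega_1$, all of whose proper initial segments belong to
$\{a_\zeta:\zeta<\delta\}$.
This is a consequence of the weak square $\square^*_\mu$, and hence of
$\square_\mu$; see \cite{Eisworth}.

\begin{theorem}
\label{thmneg}
Assume that $\mu>\cf(\mu)=\omega$, that $2^\mu=\mu^+$, and that
approachability holds at $\mu^+$ in cofinality $\omega_1$.
Then $\binom{\mu^+}{\mu^+}\nrightarrow\pol{\mu^+}{\omega_1}{\mu}{\mu}$,
and in particular $(*)_{\mu,\omega_1}$ fails.
\end{theorem}

\pf
Let $\langle a_\zeta:\zeta<\mu^+\rangle$ and $E$ witness
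approachability.
We build an array by recursion on $\alpha$.
Write $\alpha$ as an increasing union of sets $y_n$ with
$|y_n|\leq\mu_n$, and put
$$
z_n=y_n\cup\bigcup_{\zeta\in y_n}(a_\zeta\cap\alpha),\qquad
x_{\alpha n}=z_n\cup\bigcup_{\xi\in z_n}x_{\xi n}.
$$
By induction, $\bar x$ is an array with two additional properties:
\begin{enumerate}
\item[$(a)$] If $\xi\in x_{\alpha n}$ then
$x_{\xi n}\subseteq x_{\alpha n}$.
\item[$(b)$] If $\zeta<\alpha$ then
$a_\zeta\cap\alpha\subseteq x_{\alpha n}$ for all sufficiently large
$n$.
\end{enumerate}

Let $A\subseteq E$ have order type $\omega_1$.
Then $\delta=\sup A$ is in $E$.
Let $C$ be a cofinal subset of $\delta$ as provided by approachability.
By recursion on $i<\omega_1$ we choose $\alpha_i\in A$ and
$\gamma_i\in C$.
At stage $i$ the set $\{\gamma_j:j<i\}$ is bounded in $\delta$, so it is
included in $a_\zeta$ for some $\zeta<\delta$.
Choose $\alpha_i\in A$ above $\zeta$ and above all these $\gamma_j$, and
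then choose $\gamma_i\in C$ above $\alpha_i$.
Using $(b)$, find $n_i<\omega$ such that
$$
\{\gamma_j:j<i\}\subseteq x_{\alpha_in_i}\quad\text{and}\quad
\alpha_i\in x_{\gamma_in_i}.
$$
Fix $n$ for which $I=\{i<\omega_1:n_i=n\}$ is infinite.
If $j<i$ are in $I$ then $\gamma_j\in x_{\alpha_in}$, so by $(a)$ we get
$\alpha_j\in x_{\gamma_jn}\subseteq x_{\alpha_in}$.
Hence $A$ contains a path, and Lemma \ref{lempath} applies.
\qedref{thmneg}

\begin{corollary}
\label{corind}
\leavevmode
\begin{enumerate}
\item[$(\aleph)$] If a supercompact cardinal is consistent, then both
$\binom{\aleph_{\omega+1}}{\aleph_\omega}\rightarrow
\pol{\aleph_{\omega+1}}{\omega_1}{\aleph_\omega}{\aleph_\omega}$ and
$\binom{\aleph_{\omega+1}}{\aleph_{\omega+1}}\rightarrow
\pol{\aleph_{\omega+1}}{\omega_1}{\aleph_\omega}{\aleph_\omega}$ are
independent of $\mathsf{ZFC}+\GCH$.
\item[$(\beth)$] In $L$, the relation $(*)_{\mu,\omega_1}$ fails at
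every singular $\mu$ of countable cofinality.
\item[$(\gimel)$] If $\GCH$ holds and $(*)_{\mu,\omega_1}$ holds at some
singular $\mu$ of countable cofinality, then $\mathsf{AD}$ holds in
$L(\mathbb{R})$.
\end{enumerate}
\end{corollary}

\pf
By Jensen's theorem, $\square_\mu$ holds in $L$ for every $\mu$.
So Theorem \ref{thmneg} gives $(\beth)$, and it shows that both
relations in $(\aleph)$ fail in $L$.
One can force $\GCH$ while preserving a supercompact cardinal.
Theorem \ref{thmmain} then gives a model of $\GCH$ and the first
relation, which implies the second.
Under the assumptions of $(\gimel)$, Theorem \ref{thmneg} shows that
$\square_\mu$ fails.
Steel proved in \cite{Steel} that the failure of square at a singular
strong limit cardinal implies $\mathsf{AD}^{L(\mathbb{R})}$.
\qedref{corind}

One may wonder whether $\Sep(\mu)$ alone would suffice in Theorem
\ref{thmpos}. It would not.
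Consider the model $V_0$ from the proof of Theorem \ref{thmmain}, which
satisfies $\GCH$ and, by Claim \ref{clmsmall}, also $\Sep(\mu)$.
Take $\mu_0>\lambda$ and fix an array $\bar x\in V$.
Every uncountable subset of $\mu^+$ in $V_0$ contains a set $A'\in V$
whose size in $V$ is $\lambda^+\geq(2^{\aleph_0})^+$.
In $V$, color each pair $\xi<\alpha$ from $A'$ by the least $n$ with
$\xi\in x_{\alpha n}$.
The Erd\H{o}s--Rado theorem gives an infinite homogeneous set, and hence
a path.
By Lemma \ref{lempath}, $(*)_{\mu,\omega_1}$ fails in $V_0$.

Under $\GCH$, the status of $(*)_{\aleph_\omega,\tau}$ is now known for
every cardinal $\tau$.
Among ordinals, the relation is provable for $\tau<\omega_1$,
independent for $\omega_1\leq\tau<\omega_1^{\omega_1}$, and refutable
for $\tau\geq\omega_2$.
Theorem \ref{thmneg} makes the negative relation consistent on the
remaining interval, but the induction in Lemma \ref{lemrich} does not
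pass through $\xi=\omega_1$. This leaves the following problem.

\begin{question}
\label{qomega2}
Is $\GCH$ consistent with
$\binom{\aleph_{\omega+1}}{\aleph_\omega}\rightarrow
\pol{\aleph_{\omega+1}}{\tau}{\aleph_\omega}{\aleph_\omega}$ for every
$\tau<\omega_2$?
\end{question}

\end{document}
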